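\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Mp}{\mathcal{M}_+(\overline{\Omega})}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max,\varepsilon}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\defs}{\coloneqq}
\DeclareMathOperator{\dist}{dist}

\title{Does recovery from aggregation in a chemotaxis-consumption system require a bounded signal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
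\maketitle

\begin{abstract}
\noindent
This paper concerns the Neumann problem for
\[
u_t=\Delta u-\chi\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-uv
\]
in a smooth bounded domain $\Om\subseteq\R^n$, $n\ge2$, when the initial cell distribution $u_0$ is an arbitrary finite measure. Heihoff constructed global classical solutions attaining such data under the condition $\|v_0\|_{L^\infty(\Om)}<\frac{2}{3n\chi}$. We show that the initial signal $v_0$ needs to be neither small nor bounded. In the plane, every nonnegative $v_0\in L^1(\Om)$ is admissible, and so is every finite measure that does not charge sets of Hausdorff dimension zero. In all higher dimensions it is enough that $v_0\in L^p(\Om)$ for some $p>2$. Even $v_0\in L^1(\Om)$ suffices there, unless the singular part of $u_0$ charges the continua along which this higher integrability fails.
\end{abstract}

\section{Introduction}

Cells that follow a chemical gradient can gather in very small regions, and in models of Keller--Segel type (cf.\ \cite{KS}) such an aggregate is idealized as a singular measure. One way to test the regularizing strength of a model is to start it from a measure and to ask whether a smooth solution emerges. We study this question for
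\begin{equation}\label{problem}
\left\{
\begin{aligned}
u_t&=\Delta u-\chi\nabla\cdot(u\nabla v)&&\text{in }\Om\times(0,\infty),\\
v_t&=\Delta v-uv&&\text{in }\Om\times(0,\infty),\\
\partial_\nu u&=\partial_\nu v=0&&\text{on }\partial\Om\times(0,\infty),
\end{aligned}
\right.
\end{equation}
which describes bacteria swimming toward a nutrient that they consume (cf.\ \cite{Tuval}).

The question has two parts. The solution has to be smooth for $t>0$, and it has to attain its initial data. The second part becomes delicate when the initial signal $v_0$ is unbounded. The scaling $(u,v)\mapsto(\lambda^2u,v)(\lambda x,\lambda^2t)$ makes $L^\infty$ the critical space for $v_0$. For $v_0\in L^p(\Om)$, linear theory bounds the drift $\nabla e^{t\Delta}v_0$ by a multiple of $t^{-\frac12-\frac n{2p}}$, which is not integrable at $t=0$ if $p\le n$. Cells might therefore be carried over a positive distance in no time. We show that consumption prevents this far beyond the range $p>n$.

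\paragraph{Prior work.}
For regular initial data, global classical solutions were first obtained for small $\|v_0\|_{L^\infty(\Om)}$ (cf.\ \cite{Tao,BK}) and in planar domains (cf.\ \cite{W12,JWZ}). Large data in higher dimensions lead to weak solutions that eventually become smooth (cf.\ \cite{TW,LW25}); see \cite{LW23} for a survey. Very recently, Shi, Wang and Yang proved global classical solvability for large smooth data, first in $\R^3$ with Stokes coupling \cite{SWY1} and then for \eqref{problem} in bounded domains of any dimension \cite{SWY2}. The latter result assumes $u_0,v_0\in C^{2+\alpha}(\Ob)$.

Measure-valued data have been treated for systems with signal production in, for instance, \cite{W19,He22}, and for a consumption system with fluid coupling in $\R^2$ and bounded initial signal in \cite{FL}. The result closest to ours is due to Heihoff \cite[Theorem~1.1]{He}. It provides a global classical solution of \eqref{problem} for every finite measure $u_0$, provided that
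\begin{equation}\label{small}
0<\|v_0\|_{L^\infty(\Om)}<\frac{2}{3n\chi}.
\end{equation}
We know of no earlier result for \eqref{problem} with $n\ge2$ that admits general measures $u_0$ together with unbounded $v_0$.

\paragraph{Main result.}
Let $\Mp$ denote the finite nonnegative Radon measures on $\Ob$, with convergence tested against $C^0(\Ob)$, and let $e^{t\Delta}$ be the Neumann heat semigroup. For $v_0\in L^1(\Om)$, consider the compact set
\[
F\defs\big\{x\in\Ob: v_0\notin L^p(\Om\cap B_r(x))\text{ for all }r>0\text{ and all }p>2\big\},
\]
and let $F^*$ be the union of those connected components of $F$ that contain more than one point.

\begin{theorem}\label{main}
Let $\Om\subseteq\R^n$, $n\ge2$, be a smooth bounded domain, let $\chi>0$, and let $u_0\in\Mp$ with $u_0(\Ob)>0$. Assume one of the following:
\begin{enumerate}
\item[(i)] $n=2$, and $0\le v_0\in L^1(\Om)$ or, more generally, $v_0\in\Mp$ vanishes on all Borel sets of Hausdorff dimension zero.
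\item[(ii)] $0\le v_0\in L^p(\Om)$ for some $p>2$.
\item[(iii)] $0\le v_0\in L^1(\Om)$, and $F^*$ is a null set for the singular part of $u_0$.
\end{enumerate}
Then \eqref{problem} has a nonnegative classical solution $(u,v)\in(C^{2,1}(\Ob\times(0,\infty)))^2$, bounded on $\Om\times(t_*,\infty)$ for every $t_*>0$, such that
\begin{equation}\label{attain}
u(\cdot,t)\to u_0\ \text{ in }\Mp\qquad\text{and}\qquad\|v(\cdot,t)-e^{t\Delta}v_0\|_{L^1(\Om)}\to0\qquad\text{as }t\searrow0.
\end{equation}
Moreover, $v(\cdot,t)\to v_0$ in $\Mp$, and in $L^q(\Om)$ for every $q\in[1,\infty)$ with $v_0\in L^q(\Om)$.
\end{theorem}

Thus \eqref{small} can be replaced by mere integrability in the plane, where both components may even start from singular measures. For example, $u_0$ may be a Dirac mass and $v_0$ the length measure of a curve passing through it. The exponent in (ii) does not depend on $n$. Condition (iii) contains (ii), where $F=\emptyset$. In every dimension it also covers all $(u_0,v_0)\in L^1(\Om)\times L^1(\Om)$, as well as every measure $u_0$ combined with $v_0=|x-x_0|^{-\beta}$, $0<\beta<n$. For $n\ge3$ we do not know whether the theorem holds for all $u_0\in\Mp$ and all $v_0\in L^p(\Om)$ when $1\le p\le2$. We make no claim about uniqueness.

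\paragraph{Approach.}
As in \cite{He}, we regularize the data, prove bounds that are uniform for positive times, and show that the approximations are uniformly continuous at $t=0$. The functional used there requires smallness. We start instead from the entropy $\io u\log u+\frac\chi2\io|\nabla v|^2/v$ of \cite{DLM,W12}. At time $\tau$ its second part can be nearly as large as $1/\tau$, because of oscillations of $v_0$ that the cells never meet.

In Section~\ref{sec:near} we therefore measure $v$ relative to the solution $h$ of the heat equation restarted at time $\tau$. We also divide by a slowly varying majorant $H$ of $v$. For any two finite measures $u_0,v_0$, this bounds
\[
\int_{3\tau}^{5\tau}\!\!\io\frac1H\Big(\frac{|\nabla u|^2}{u}+v\Big|D^2\log\frac vh\Big|^2+uv\Big|\nabla\log\frac vh\Big|^2\Big)
\]
by an arbitrarily small negative power of $\tau$.

Section~\ref{sec:construction} gives bounds for positive times that depend on the data only through their masses. It follows two ideas of \cite{SWY1,SWY2}: the localized entropy inequality is unaffected by normalizing the density, and a bounded signal is almost constant on small backward cylinders. Counting the scales at which the latter fails yields the uniformity that we need.

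Section~\ref{sec:continuity} treats $t=0$. If $v_0\in L^p(\Om)$ with $p>2$, the weighted estimate makes $u\nabla v$ integrable up to $t=0$. In the plane we follow the trajectories of the cells instead. Outside a union of discs of small total diameter, their velocity is close to $\chi\nabla h$. They therefore climb $\log h$, whose oscillation is only logarithmic in $\tau$, and this limits how far they can travel.

\section{Preliminaries and approximate solutions}

Replacing $v$ by $\chi v$, we assume $\chi=1$. If $v_0=0$, then $(e^{t\Delta}u_0,0)$ is the desired solution. We thus fix $u_0,v_0\in\Mp$ with $m\defs u_0(\Ob)>0$ and $v_0(\Ob)>0$. Conditions (i)--(iii) are not used before Section~\ref{sec:continuity}. Constants $C$ may change from line to line and may depend on $\Om$, $u_0$ and $v_0$. They never depend on the parameters $\eps$ and $\tau$ introduced below. We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$.

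The Neumann heat kernel $G$ is symmetric, and there is $K\ge1$ such that
\begin{equation}\label{gauss}
G(x,y,t)\ge K^{-1}t^{-\frac n2}e^{-\frac{K|x-y|^2}{t}},\qquad
|D_x^jG(x,y,t)|\le Kt^{-\frac{n+j}2}e^{-\frac{|x-y|^2}{Kt}}
\end{equation}
for $x,y\in\Ob$, $t\in(0,1]$ and $j\in\{0,1,2\}$ (cf.\ \cite{GS} and \cite{EI}, respectively). Any $x,y\in\Ob$ can be joined in $\Ob$ by a curve of length at most $C|x-y|$, and $|\Om\cap B_r(x)|\ge r^n/C$ for $r\le1$. By \cite[Lemma~4.2]{MS} there is $\kappa>0$ such that
\begin{equation}\label{curv}
\partial_\nu|\nabla w|^2\le\kappa|\nabla w|^2\ \text{ on }\partial\Om\qquad\text{for all }w\in C^2(\Ob)\text{ with }\partial_\nu w=0.
\end{equation}
To absorb this boundary term, we fix a positive $\omega\in C^\infty(\Ob)$ with $\partial_\nu\omega=\kappa\omega$ on $\partial\Om$.

For $\eps\in(0,1)$ let $u_{0,\eps}\defs e^{\eps\Delta}u_0$ and $v_{0,\eps}\defs e^{\eps\Delta}v_0$.

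\begin{lemma}\label{lem:approx}
For each $\eps\in(0,1)$ there are $\Tm\in(0,\infty]$ and a positive solution $(u_\eps,v_\eps)$ of \eqref{problem} with data $(u_{0,\eps},v_{0,\eps})$, continuous on $\Ob\times[0,\Tm)$ and smooth on $\Ob\times(0,\Tm)$. If $\Tm<\infty$, then $\limsup_{t\nearrow\Tm}\|u_\eps(t)\|_\infty=\infty$. For $t\in(0,\Tm)$,
\begin{equation}\label{basic}
\io u_\eps(t)=m\qquad\text{and}\qquad v_\eps(t)\le e^{(t+\eps)\Delta}v_0\le C(1+t^{-\frac n2}).
\end{equation}
\end{lemma}
\begin{proof}
Existence and the extensibility criterion are \cite[Lemma~2.1]{Tao}. The rest follows from parabolic regularity, the maximum principle, integration of the first equation and \eqref{gauss}.
\end{proof}

From now on $(u,v)$ stands for $(u_\eps,v_\eps)$. The limit as $\eps\searrow0$ will be called $(\bar u,\bar v)$.

\section{Weighted a priori estimates near $t=0$}\label{sec:near}

We begin with a localized entropy inequality in which the Fisher information of $v$ is taken relative to a solution of the heat equation. The computation is of Bakry--\'Emery type \cite{BE}. For constant $h$ it is a variant of \cite[Lemma~2.4]{SWY2}.

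\begin{lemma}\label{lem:entropy}
Let $a>0$, and let $h$ be a positive smooth solution of $h_t=\Delta h$, $\partial_\nu h=0$, on a subinterval of $(0,\Tm)$. Set $\ell\defs\log h$, $\zeta\defs\log\frac vh$ and
\[
f\defs\tfrac12v|\nabla\zeta|^2,\qquad
\E\defs u\log\frac ua-u+a+f,\qquad
\D\defs\frac{|\nabla u|^2}{u}+v|D^2\zeta|^2+uf.
\]
Then every smooth $\eta\ge0$ with $\partial_\nu\eta=\kappa\eta$ satisfies
\begin{equation}\label{entropy}
\ddt\io\eta\E+\io\eta\D\le\io(\eta_t+\Delta\eta)\E+\io u\log\frac ua\,\nabla v\cdot\nabla\eta+4\io\eta|D^2\ell|f-\io u\,\nabla\cdot(\eta v\nabla\ell).
\end{equation}
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{zeta}
\nabla v=v(\nabla\zeta+\nabla\ell),\qquad \ell_t-\Delta\ell=|\nabla\ell|^2,\qquad \zeta_t-\Delta\zeta=|\nabla\zeta|^2+2\nabla\ell\cdot\nabla\zeta-u.
\end{equation}
Hence
\[
(\partial_t-\Delta)\tfrac12|\nabla\zeta|^2=-|D^2\zeta|^2+2D^2\zeta(\nabla\zeta,\nabla\zeta+\nabla\ell)+2D^2\ell(\nabla\zeta,\nabla\zeta)-\nabla\zeta\cdot\nabla u.
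\]
In the product rule for $f$, the second term on the right cancels against $-\nabla v\cdot\nabla|\nabla\zeta|^2$. Thus
\[
(\partial_t-\Delta)f=-v|D^2\zeta|^2-uf+2vD^2\ell(\nabla\zeta,\nabla\zeta)-v\nabla\zeta\cdot\nabla u.
\]
The first equation of \eqref{problem} gives
\[
(\partial_t-\Delta)\Big(u\log\frac ua-u\Big)=-\frac{|\nabla u|^2}{u}-\nabla\cdot\Big(u\log\frac ua\,\nabla v\Big)+\nabla u\cdot\nabla v.
\]
Adding the two identities, we obtain
\[
(\partial_t-\Delta)\E+\D=-\nabla\cdot\Big(u\log\frac ua\,\nabla v\Big)+2vD^2\ell(\nabla\zeta,\nabla\zeta)+v\nabla\ell\cdot\nabla u.
\]
We multiply by $\eta$ and integrate by parts. The only boundary term is $\int_{\partial\Om}\eta(\partial_\nu\E-\kappa\E)$. It is nonpositive, because $\partial_\nu\E=\partial_\nu f\le\kappa f\le\kappa\E$ by \eqref{curv}.
\end{proof}

For the rest of this section let $\tau\in(0,\tau_0)$ with $5\tau<\Tm$, where $\tau_0\le\frac15$ will be fixed in Lemma~\ref{lem:ell}. Put $L\defs\log\frac1\tau\ge1$. We write
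\[
X\lessapprox Y\qquad\text{if for every $\delta>0$ there is $C(\delta)$ such that }X\le C(\delta)\tau^{-\delta}Y.
\]
For $x\in\Ob$ and $t\in[\tau,5\tau]$ define
\[
H(x)\defs1+\tau^{-\frac n2}\io e^{-\frac{|x-y|}{\sqrt\tau}}v_{0,\eps}(y)\dd y,\qquad
h(t)\defs\tau+e^{(t-\tau)\Delta}v(\tau),\qquad z\defs h-v,
\]
and let $\ell,\zeta,f,\E,\D$ refer to this $h$ and to $a=1$. Then $z_t-\Delta z=uv$ and $z(\tau)=\tau$. By \eqref{gauss} and \eqref{basic},
\begin{equation}\label{H}
v+\tau\le h\le CH,\qquad 1\le H\le C\tau^{-\frac n2},\qquad \io H\le C,\qquad H(y)\le e^{\frac{|x-y|}{\sqrt\tau}}H(x).
\end{equation}

We call a positive function $w$ on $\Ob$ a \emph{weight} if $w(y)\le e^{q|x-y|/\sqrt\tau}w(x)$ for some $q$ independent of $\tau$ and $\eps$. Every fixed power of $H$ is a weight. For a weight $w$, $j\le2$ and $0<s\le5\tau$, \eqref{gauss} gives
\begin{equation}\label{wkernel}
|D_x^jG(x,y,s)|\,w(y)\le Cs^{-\frac j2}k_s(x-y)\,w(x),\qquad\text{where }k_s(x)\defs s^{-\frac n2}e^{-\frac{|x|^2}{2Ks}}.
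\end{equation}
Together with the lower bound for $G$, this shows that $\tilde w\defs e^{\tau\Delta}w$ satisfies
\begin{equation}\label{wsmooth}
\partial_\nu\tilde w=0,\qquad \tilde w\ge w/C,\qquad |D^j\tilde w|\le C\tau^{-\frac j2}w\quad(j=0,1,2).
\end{equation}
We will mostly apply this to $\psi\defs e^{\tau\Delta}(1/H)$.

The first step is a gradient estimate of Hamilton type (cf.\ \cite{Ham}) that does not need convexity of $\Om$.

\begin{lemma}\label{lem:ell}
If $\tau_0$ is small enough, then
\[
|\ell|\le CL\qquad\text{and}\qquad|\nabla\ell|^2+|D^2\ell|+|\ell_t|\le\frac{CL}{\tau}\qquad\text{on }\Ob\times[2\tau,5\tau].
\]
\end{lemma}
\begin{proof}
The bound on $\ell$ holds on $[\tau,5\tau]$ by \eqref{H}. For $\mathcal L\defs\partial_t-\Delta-2\nabla\ell\cdot\nabla$ we have $\mathcal L\ell=-|\nabla\ell|^2$ and $\mathcal L|\nabla\ell|^2=-2|D^2\ell|^2$. By \eqref{curv} and Young's inequality, $w\defs|\nabla\ell|^2/\omega$ therefore satisfies
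\[
\partial_\nu w\le0\qquad\text{and}\qquad\mathcal Lw\le C(1+|\nabla\ell|)|\nabla\ell|^2.
\]
Let $[\tau,T]\subseteq[\tau,5\tau]$ be the largest interval on which $(t-\tau)\|\nabla\ell\|_\infty\le1$. There $\mathcal L((t-\tau)w+K_1\ell)\le0$ for some $K_1=K_1(\Om)$, so the maximum principle yields $(t-\tau)|\nabla\ell|^2\le CL$. Thus $(t-\tau)^2|\nabla\ell|^2\le C\tau L\le\frac12$ on $[\tau,T]$ if $\tau_0$ is small, which forces $T=5\tau$. Consequently $|\nabla\ell|\le N\defs\sqrt{K_2L/\tau}$ on $[\frac32\tau,5\tau]$ with some $K_2\ge2$.

Since $\io D_x^2G(x,y,s)\dd y=0$, \eqref{gauss} implies $\|D^2e^{s\Delta}g\|_\infty\le Cs^{-1/2}\|\nabla g\|_\infty$ for $g\in C^1(\Ob)$. Let $t\in[2\tau,5\tau]$, $\delta\in(0,1)$ and $s_0\defs\delta N^{-2}\le\frac\tau2$. Duhamel's formula for $\ell_t=\Delta\ell+|\nabla\ell|^2$ shows that
\[
Y\defs\sup_{0<s\le s_0}\sqrt s\,\|D^2\ell(t-s_0+s)\|_\infty\le CN+CN\sqrt{s_0}\,Y=CN+C\sqrt\delta\,Y.
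\]
Fixing $\delta$ small, we get $\|D^2\ell(t)\|_\infty\le CN^2$. The equation then bounds $\ell_t$.
\end{proof}

The next lemma expresses that a population of mass $m$ can, within a time of order $\tau$, deplete the signal only on a volume of order $m\tau$.

\begin{lemma}\label{lem:z}
We have
\[
\sup_{t\in[\tau,5\tau]}\io\frac zH+\int_\tau^{5\tau}\!\!\io\frac fH\le C\tau.
\]
\end{lemma}
\begin{proof}
Since $0\le-v\zeta\le z$, the function $w\defs v\zeta+2z$ satisfies $z\le w\le2z$. In particular $w(\tau)\le2\tau$. By \eqref{zeta},
\[
w_t-\Delta w+2f=uv-uv\zeta\le uh.
\]
Testing with $\psi$ and using \eqref{H} and \eqref{wsmooth}, we find
\[
\ddt\io\psi w+2\io\psi f\le\frac C\tau\io\psi w+Cm.
\]
Gronwall's inequality completes the proof.
\end{proof}

We can now prove the main estimate of this section.

\begin{lemma}\label{lem:key}
We have
\[
\int_{3\tau}^{5\tau}\!\!\io\frac{\D}{H}\lessapprox1.
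\]
\end{lemma}
\begin{proof}
We use \eqref{entropy} on $[2\tau,5\tau]$ with $\eta\defs\theta\omega\psi$ and $\theta(t)\defs(\frac t\tau-2)^2$. Then $\eta$ is comparable to $\theta/H$, and
\[
|\nabla\eta|\le\frac{C\eta}{\sqrt\tau},\qquad|\eta_t|+|\Delta\eta|\le\frac{C\sqrt\theta}{\tau H},\qquad\eta v\le C\theta.
\]
Since $|\nabla v|\le\sqrt{2vf}+v|\nabla\ell|$, Lemma~\ref{lem:ell} and Young's inequality give
\begin{align*}
u|\log u||\nabla v||\nabla\eta|+u|\nabla\cdot(\eta v\nabla\ell)|
&\le C\eta u(1+|\log u|)\Big(\sqrt{\tfrac L\tau vf}+\tfrac L\tau v\Big)\\
&\le\tfrac12\eta uf+\tfrac{CL}{\tau}\theta u(1+\log^2u).
\end{align*}
Therefore
\begin{equation}\label{keyode}
\ddt\io\eta\E+\frac12\io\eta\D\le\frac{CL}\tau\sqrt\theta\,\Big(\io\frac fH+1+\io u\log^2u\Big).
\end{equation}
Let $\delta\in(0,\frac12)$. The Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\io|g|^{2+\frac4n}\le C\Big(\io g^2\Big)^{\frac2n}\io(|\nabla g|^2+g^2)
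\end{equation}
for $g=\sqrt u$, together with H\"older's inequality and mass conservation, yields
\[
\io u\log^2u\le C(\delta)\Big(1+\io u^{1+\frac{2\delta}n}\Big)\le C(\delta)\Big(1+\io\frac{|\nabla u|^2}u\Big)^\delta\le C(\delta)\Big(1+\tau^{-\frac n2}\io\frac\D H\Big)^\delta.
\]
Let $X\defs\int_{2\tau}^{5\tau}\theta\io\D/H$, which is finite. We integrate \eqref{keyode} and use $\theta(2\tau)=0$, $\E\ge0$, Lemma~\ref{lem:z}, $\sqrt\theta\le3\theta^\delta$ and Jensen's inequality. This gives
\[
1+X\le C(\delta)L\big(1+\tau^{-1-\frac n2}X\big)^\delta\le C(\delta)L\tau^{-\delta(1+\frac n2)}(1+X)^{\frac12}.
\]
As $\delta$ is arbitrary and $\theta\ge1$ on $[3\tau,5\tau]$, the claim follows.
\end{proof}

\section{Bounds for positive times and a solution candidate}\label{sec:construction}

Fix $t_*\in(0,1)$. In this section constants may also depend on $t_*$. By \eqref{basic}, $v\le C$ for $t\ge t_*/2$. We now use Lemma~\ref{lem:entropy} with $h\equiv1$, so that $f=|\nabla v|^2/(2v)$ and the last two terms of \eqref{entropy} vanish. For $x_0\in\Ob$, $t_0\in[t_*,\Tm)$ and $0<r\le\sqrt{t_*/2}$ put
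\[
Q_r\defs(\Om\cap B_r(x_0))\times(t_0-r^2,t_0),\qquad
A(r)\defs\frac1{r^{n+2}}\iint_{Q_r}(u+f),\qquad
\beta(r)\defs\frac1{r^{n+1}}\iint_{Q_r}|\nabla v|.
\]
No constant will depend on $(x_0,t_0)$. We first show that $A$ grows only slowly across a scale at which the signal is almost flat.

\begin{lemma}\label{lem:step}
There are $\lambda\in(0,1)$ and $\delta\in(0,\sqrt{t_*/2})$ such that $A(\lambda r)\le\lambda^{-1/2}A(r)$ whenever $r\le\delta$ and $\beta(r)\le\delta$.
\end{lemma}
\begin{proof}
For small $r$ there is a smooth function $\xi$ on $\Ob\times[t_0-r^2,t_0]$ with values in $[0,1]$ which equals $1$ on $Q_{r/20}$, vanishes for $|x-x_0|\ge r$ and for $t=t_0-r^2$, and satisfies
\[
\partial_\nu\xi=0,\qquad|\xi_t|+|\nabla\xi|^2+|D^2\xi|\le Cr^{-2}.
\]
Indeed, let $\varrho\defs r/20$, let $d$ be the distance to $\partial\Om$ and $\pi$ the nearest point projection onto $\partial\Om$, and let $\vartheta$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. As the spatial factor of $\xi$ take $\vartheta(|x-x_0|/\varrho)$ if $d(x_0)>2\varrho$, and $\vartheta\big(\frac{|\pi(x)-\pi(x_0)|}{6\varrho}\big)\vartheta\big(\frac{d(x)}{3\varrho}\big)$ otherwise.

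We choose $a\defs A(r)$ in the definition of $\E$ and write
\[
U\defs\frac ua,\qquad\langle g\rangle\defs\frac1{r^{n+2}}\iint_{Q_r}g,\qquad\gamma\defs\frac1{n+2},\qquad P\defs\langle\xi^2U^{1+\gamma}\rangle.
\]
Then $\langle U\rangle\le1$ and
\begin{equation}\label{EP}
u+f\le\E+2a,\qquad\langle\xi^2\E\rangle+\langle\xi^2u\log^2U\rangle\le Ca(1+P).
\end{equation}

\emph{Step 1: a bound for $P$.}
Take $\eta=\omega\xi^4$ in \eqref{entropy}. As $|\nabla v|^2\le Cf$, we have $u|\log U||\nabla v||\nabla\eta|\le\frac12\eta uf+Cr^{-2}\xi^2u\log^2U$. Also $|\eta_t+\Delta\eta|\le Cr^{-2}\xi^2$. Hence
\begin{equation}\label{cacc}
r^{-n}\sup_t\io\xi^4\E+r^2\langle\xi^4\D\rangle\le Ca(1+P).
\end{equation}
By \eqref{EP}, \eqref{cacc} and \eqref{GN} for $g=\xi^2\sqrt U$, we get $\langle(\xi^4U)^{1+2/n}\rangle\le C(1+P)^{1+2/n}$. Since $(1+\frac2n)(\frac12-\gamma)=\frac12$, H\"older's inequality gives
\[
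P\le\langle(\xi^4U)^{1+\frac2n}\rangle^{\frac12-\gamma}\langle U\rangle^{\frac12+\gamma}\le C(1+P)^{\frac12}.
\]
Thus $P\le C$.

\emph{Step 2: the flux.}
Let $\Lambda\ge2$. Splitting $Q_r$ into $\{U\le\Lambda\}$ and $\{U>\Lambda\}$ and using Step~1, we obtain
\begin{equation}\label{flux}
\begin{aligned}
r\langle\xi^3u|\log U||\nabla v|\rangle
&\le a\Lambda^2\beta(r)+\big(r^2\langle\xi^4u|\nabla v|^2\rangle\big)^{\frac12}\langle\xi^2u\log^2U\,1_{\{U>\Lambda\}}\rangle^{\frac12}\\
&\le a\Lambda^2\beta(r)+Ca\Lambda^{-\frac\gamma4}.
\end{aligned}
\end{equation}

\emph{Step 3: passing to the smaller cylinder.}
For $\lambda\le\frac1{20}$ let $\Gamma(x,t)\defs G(x,x_0,t_0+\lambda^2r^2-t)$. By \eqref{gauss} we have $\Gamma\ge(\lambda r)^{-n}/C$ on $Q_{\lambda r}$. Moreover, $\Gamma+r|\nabla\Gamma|$ is at most $Cr^{-n}$ on $Q_r\setminus Q_{r/20}$ and at most $C\lambda^{-n-1}r^{-n}$ on $Q_r$. Here $C$ is independent of $\lambda$. Since $\Gamma_t+\Delta\Gamma=0$, the function $\eta\defs\omega\xi^4\Gamma$ satisfies
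\[
|\eta_t+\Delta\eta|\le C(1+r\lambda^{-n-1})r^{-n-2}\xi^2,\qquad|\nabla\eta|\le C(\lambda r)^{-n-1}\xi^3.
\]
We integrate \eqref{entropy} from $t_0-r^2$ to $t$ and average over $t\in(t_0-\lambda^2r^2,t_0)$. In view of \eqref{EP} and \eqref{flux},
\[
A(\lambda r)\le K_1A(r)\Big(1+\lambda^{-n-1}\big(r+\Lambda^2\beta(r)+\Lambda^{-\frac\gamma4}\big)\Big)
\]
with $K_1$ independent of $\lambda$ and $\Lambda$. Choose first $\lambda$ with $2K_1\le\lambda^{-1/2}$, then $\Lambda$ large and finally $\delta$ small.
\end{proof}

Only a bounded number of scales can violate the flatness assumption.

\begin{lemma}\label{lem:morrey}
With $\delta$ as in Lemma~\ref{lem:step}, we have $A(r)\le Cr^{-1/2}$ for all $r\in(0,\delta]$.
\end{lemma}
\begin{proof}
From $\ddt\io v\log v+2\io f=-\io uv(1+\log v)\le m$ we get $A(\delta)\le C$. Next, $(\partial_t-\Delta)v^2\le-2|\nabla v|^2$ implies
\begin{equation}\label{potential}
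\int_{t_0-\delta^2}^{t_0}\io G(x,x_0,t_0+\sigma-t)|\nabla v|^2\dd x\dd t\le C\qquad\text{for all }\sigma\ge0.
\end{equation}
With $\sigma=r^2$ this gives $\iint_{Q_r}|\nabla v|^2\le Cr^n$. For $\theta\in(0,1)$ we split $Q_r$ at the time $t_0-\theta r^2$. The Cauchy--Schwarz inequality and \eqref{gauss} yield
\[
\beta(r)\le C\sqrt\theta+C(\theta)\Big(\int_{t_0-r^2}^{t_0-\theta r^2}\!\!\io G(x,x_0,t_0-t)|\nabla v|^2\dd x\dd t\Big)^{\frac12}.
\]
Fix $\theta$ so that the first term is at most $\delta/2$. For $r_k\defs\lambda^k\delta$, $k\ge0$, the time intervals above have bounded overlap. By \eqref{potential} with $\sigma=0$, there are therefore at most $C$ indices $k$ with $\beta(r_k)>\delta$. For these we use the trivial bound $A(r_{k+1})\le\lambda^{-n-2}A(r_k)$, and for all others Lemma~\ref{lem:step}. This proves the claim for $r=r_k$. The remaining radii follow by inclusion of cylinders.
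\end{proof}

\begin{lemma}\label{lem:bounded}
We have $\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}(\Om)}\le C$ for all $t\in[2t_*,\Tm)$. In particular, $\Tm=\infty$.
\end{lemma}
\begin{proof}
By \eqref{gauss}, $|\nabla_xG(x,y,s)|\le C(|x-y|+\sqrt s)^{-n-1}$. Duhamel's formula on $(t_0-\delta^2,t_0)$, mass conservation and Lemma~\ref{lem:morrey} thus give
\[
|\nabla v(x_0,t_0)|\le C+C\sum_{k\ge0}2^{-k}A(2^{-k}\delta)\le C.
\]
Now let $t\ge2t_*$, $T\in(0,t_*]$, $t_1\defs t-T$ and $Y\defs\sup_{0<s\le T}s^{n/2}\|u(t_1+s)\|_\infty$. Duhamel's formula on $(t_1+\frac s2,t_1+s)$ shows that
\[
\|u(t_1+s)\|_\infty\le Cms^{-\frac n2}+C\int_{s/2}^s(s-s')^{-\frac12}\|u(t_1+s')\|_\infty\dd s'.
\]
Hence $Y\le C+C\sqrt T\,Y$, and fixing $T$ small bounds $\|u(t)\|_\infty$. As $t_*$ was arbitrary, Lemma~\ref{lem:approx} gives $\Tm=\infty$.
\end{proof}

\begin{lemma}\label{lem:limit}
Along a sequence $\eps\searrow0$, the pairs $(u_\eps,v_\eps)$ converge in $C^{2,1}_{\mathrm{loc}}(\Ob\times(0,\infty))$ to a nonnegative classical solution $(\bar u,\bar v)$ of \eqref{problem}. It is bounded on $\Om\times(t_*,\infty)$ for every $t_*>0$, and $\io\bar u(t)=m$ and $\bar v(t)\le e^{t\Delta}v_0$ for all $t>0$.
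\end{lemma}
\begin{proof}
This is the usual bootstrap (cf.\ \cite[Lemmas~4.4 and~4.5]{He}). On compact subsets of $\Ob\times(0,\infty)$, Lemma~\ref{lem:bounded} and \cite[Theorem~1.3]{PV} give uniform H\"older bounds for $u_\eps$ and $v_\eps$. We then apply the Schauder estimates of \cite{LSU}, first to the second equation and then to $u_t=\Delta u-\nabla v\cdot\nabla u-u\Delta v$. This gives uniform local $C^{2+\theta,1+\theta/2}$ bounds. The Arzel\`a--Ascoli theorem, a diagonal argument and \eqref{basic} finish the proof.
\end{proof}

\section{Continuity at $t=0$}\label{sec:continuity}

We return to the notation of Section~\ref{sec:near}. The main task is to show that the mass moves by at most a positive power of $\tau$ between the times $3\tau$ and $4\tau$. Away from $F$ this follows by interpolation.

\begin{lemma}\label{lem:Lp}
Let $v_0\in L^1(\Om)$, and let $Z\subseteq\Ob\setminus F$ be compact and nonempty. Then there is $p\in(2,\infty)$ such that, with constants depending on $Z$,
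\[
\int_{3\tau}^{4\tau}\!\!\int_Zu|\nabla v|\lessapprox\tau^{\frac12-\frac1p}.
\]
\end{lemma}
\begin{proof}
Let $Z_d\defs\{x\in\Om:\dist(x,Z)<d\}$. By compactness, $v_0\in L^p(Z_{3d})$ for some $d>0$ and $p\in(2,\infty)$. The kernels defining $v_{0,\eps}$ and $H$ act boundedly on $L^p$ and are bounded for $|x-y|\ge d$, uniformly in $\eps$ and $\tau$. Hence $\|v_{0,\eps}\|_{L^p(Z_{2d})}\le C$ and then $\|H\|_{L^p(Z_d)}\le C$.

The function $w\defs H^{p-1}e^{-\dist(\cdot,Z)/\sqrt\tau}$ is a weight. We test the second equation with $\tilde w$ and use \eqref{H} and \eqref{wsmooth} to find
\[
\int_{3\tau}^{4\tau}\!\!\int_ZuvH^{p-1}\le C\io Hw\le C\int_{Z_d}H^p+C\tau^{-\frac{np}2}e^{-\frac d{\sqrt\tau}}\le C.
\]
Furthermore, $\int_{3\tau}^{4\tau}\io uv/H\le C\tau$ and $u|\nabla v|^2/v\le4uf+2uv|\nabla\ell|^2$. By Lemmas~\ref{lem:ell} and~\ref{lem:key}, H\"older's inequality on $Z\times(3\tau,4\tau)$ now gives
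\[
\iint u|\nabla v|\le\Big(\iint\frac{u|\nabla v|^2}{vH}\Big)^{\frac12}\Big(\iint uvH^{p-1}\Big)^{\frac1p}\Big(\iint\frac{uv}H\Big)^{\frac12-\frac1p}\lessapprox\tau^{\frac12-\frac1p}.\qedhere
\]
\end{proof}

The next three lemmas concern the plane and hold for every $v_0\in\Mp$. We first draw two $L^2$ bounds from Lemma~\ref{lem:key}.

\begin{lemma}\label{lem:L2}
If $n=2$, then
\[
\int_{3\tau}^{5\tau}\!\!\io\Big(\frac{u^2}H+\frac{|\Delta z|^2}{H^2}\Big)\lessapprox1.
\]
\end{lemma}
\begin{proof}
We apply the embedding $W^{1,1}(\Om)\hookrightarrow L^2(\Om)$ to $u/\sqrt H$. Since $|\nabla H|\le H/\sqrt\tau$ and $H\ge1$, this gives
\[
\io\frac{u^2}H\le Cm\io\frac{|\nabla u|^2}{uH}+\frac{Cm^2}\tau.
\]
For the second term we argue as in \cite[Lemma~3.3]{W12}. Expanding $0=\io\nabla\cdot(\psi v|\nabla\zeta|^2\nabla\zeta)$ with the help of \eqref{zeta} yields
\[
\io\psi v|\nabla\zeta|^4\le C\io\psi v|\nabla\zeta|^2\Big(|D^2\zeta|+\sqrt{\tfrac L\tau}\,|\nabla\zeta|\Big),
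\]
and hence $\io\psi v|\nabla\zeta|^4\le C\io\psi(v|D^2\zeta|^2+\frac L\tau f)$. Now
\[
\Delta z=z\ell_t-v\big(\Delta\zeta+|\nabla\zeta|^2+2\nabla\ell\cdot\nabla\zeta\big)
\]
and $v,z\le CH$, so that
\[
\io\frac{|\Delta z|^2}{H^2}\le C\io\frac1H\Big(\frac{L^2}{\tau^2}z+\D+\frac L\tau f\Big).
\]
It remains to integrate in time and to apply Lemmas~\ref{lem:z} and~\ref{lem:key}.
\end{proof}

We also need a covering fact. For $n=2$ and any $W>0$,
\begin{equation}\label{cover}
\{H>W\}\text{ is covered by finitely many closed discs whose radii sum to at most }\frac C{W\sqrt\tau}.
\end{equation}
To see this, take discs of radius $\sqrt\tau$ around the points of a maximal $\sqrt\tau$-separated subset of $\{H>W\}$. The concentric open discs of half that radius are disjoint, and by \eqref{H} each contributes at least $W\tau/C$ to $\io H\le C$.

The cells move with velocity $\nabla v-\nabla\log u=\nabla h-\nabla z-\nabla\log u$. We now show that the last two terms are negligible outside a small set. From here on, $c\defs\frac1{200}$.

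\begin{lemma}\label{lem:self}
If $n=2$, there is a finite union $E$ of closed discs, whose radii sum to at most $C\tau^c$, such that
\[
\int_{3\tau}^{4\tau}\!\!\int_{\Om\setminus E}\big(|\nabla u|+u|\nabla z|\big)\lessapprox\tau^c.
\]
\end{lemma}
\begin{proof}
Set
\[
V\defs\tau^{-\frac12-c},\qquad\alpha\defs\tau^{1-c},\qquad\rho\defs\tau^{\frac34+3c},\qquad R\defs\tau^{\frac34-6c},
\]
so that $\rho<R<\sqrt\tau$. Let $\mu$ be the measure on $\Om$ with density $\int_\tau^{5\tau}u\dd t$. Its mass is $4m\tau$.

\emph{Step 1: the set $E$.}
Consider all discs $B_r(x)$ with $x\in\Ob$ and $\mu(B_r(x))>\alpha r$. Their radii are bounded above and away from zero, since $\mu$ has finite mass and bounded density. By Vitali's lemma, finitely many disjoint ones among them cover all the others after fivefold enlargement. The radii of the enlarged discs sum to at most $20m\tau/\alpha=20m\tau^c$. Let $E$ consist of their closures and of the discs from \eqref{cover} for $W=V$. Then
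\begin{equation}\label{good}
H(x)\le V\quad\text{and}\quad\mu(B_r(x))\le\alpha r\qquad\text{for all }x\in\Ob\setminus E,\ r>0.
\end{equation}
In the rest of the proof, $\iint$ denotes integration over $(\Om\setminus E)\times(3\tau,4\tau)$. By Lemma~\ref{lem:key} and the Cauchy--Schwarz inequality, $\iint|\nabla u|\lessapprox(\tau V)^{1/2}\le\tau^c$.

\emph{Step 2: small scales.}
Let $g\defs|\Delta z|/H$, extended by zero outside $\Om$, and let $\hat z\defs e^{(\rho/K)^2\Delta}z$ with $K$ from \eqref{gauss}. Since $\partial_\nu z=0$, we have $\partial_se^{s\Delta}z=e^{s\Delta}\Delta z$. Hence, by \eqref{wkernel},
\[
|\nabla(z-\hat z)|\le CH\int_0^{\rho^2}s^{-\frac12}k_s*g\dd s,\qquad\text{and so}\qquad\Big\|\frac{\nabla(z-\hat z)}H\Big\|_2\le C\rho\|g\|_2.
\]
Lemma~\ref{lem:L2} and \eqref{good} now give
\[
\iint u|\nabla(z-\hat z)|\le V^{\frac32}\iint\frac u{\sqrt H}\,\frac{|\nabla(z-\hat z)|}H\lessapprox V^{\frac32}\rho=\tau^{\frac{3c}2}.
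\]

\emph{Step 3: a pointwise bound for $\nabla\hat z$.}
By \eqref{gauss}, $|\nabla_xG(x,y,(\rho/K)^2)|\le C\rho^{-1}G(x,y,s)$ for all $s\in[\rho^2,2\rho^2]$. Also, $z$ is a positive supersolution of the heat equation. For $t\in[3\tau,4\tau]$ and $t'\in[t,t+\rho^2]$ it follows that
\begin{equation}\label{later}
\frac\rho C|\nabla\hat z(t)|\le e^{(\rho^2+t'-t)\Delta}z(t)\le e^{\rho^2\Delta}z(t')=e^{R^2\Delta}z(t')-\int_{\rho^2}^{R^2}e^{s\Delta}\Delta z(t')\dd s.
\end{equation}
Let $x\in\Om\setminus E$. We use Duhamel's formula for $z$, the bound $v\le CH$, \eqref{wkernel}, and the inequality $k_s(y)\le C(R+|y|)^{-2}$ for $s\ge R^2$. With \eqref{good} and a dyadic decomposition, they give
\[
\big(e^{R^2\Delta}z(t')\big)(x)\le\tau+CV\io\frac{\dd\mu(y)}{(R+|x-y|)^2}\le\tau+\frac{CV\alpha}R\le\frac{CV\alpha}R.
\]
Averaging \eqref{later} over $t'$ and using \eqref{wkernel} once more, we obtain on $\Om\setminus E$
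\begin{equation}\label{pointwise}
|\nabla\hat z|\le\frac{CV\alpha}{\rho R}+\frac{CV}\rho\int_{\rho^2}^{R^2}g_s\dd s,\qquad\text{where }g_s(t)\defs\frac1{\rho^2}\int_t^{t+\rho^2}k_s*g(t')\dd t'.
\end{equation}

\emph{Step 4: integration against $u$.}
By \eqref{good}, $\mu(B_r(y)\setminus E)\le2\alpha r$ for every $y\in\R^2$ and $r>0$. Thus $\int_{\Om\setminus E}k_s(x-y)\dd\mu(x)\le C\alpha/\sqrt s$. For $s\ge\rho^2$, Jensen's inequality, Fubini's theorem and Lemma~\ref{lem:L2} yield
\[
\iint ug_s^2\le\frac C{\rho^2}\int_{3\tau}^{5\tau}\!\!\io g^2(y,t')\int_{\Om\setminus E}k_s(x-y)\dd\mu(x)\dd y\dd t'\lessapprox\frac\alpha{\rho^3}.
\]
Since $\iint u\le m\tau$, \eqref{pointwise} implies
\[
\iint u|\nabla\hat z|\lessapprox\frac{\tau V\alpha}{\rho R}+\frac{VR^2}\rho\Big(\frac{\tau\alpha}{\rho^3}\Big)^{\frac12}=\tau^c+\tau^{\frac18-21c}.
\]
As $\frac18-21c=4c$, the proof is complete.
\end{proof}

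Lemma~\ref{lem:self} says nothing about the motion inside $E$, and a cell may return to the same disc many times. We remove these returns by erasing loops from its trajectory.

\begin{lemma}\label{lem:plane}
If $n=2$, then
\[
\Big|\io\big(u(4\tau)-u(3\tau)\big)\varphi\Big|\lessapprox\tau^{\frac c4}\|\nabla\varphi\|_\infty\qquad\text{for all }\varphi\in C^1(\Ob).
\]
\end{lemma}
\begin{proof}
The field $b\defs\nabla v-\nabla\log u$ is smooth and tangent to $\partial\Om$, and $u_t+\nabla\cdot(ub)=0$. Its flow $X(t)=X(t;x)$ with $X(3\tau)=x$ therefore stays in $\Ob$ and pushes $u(3\tau)\dd x$ forward to $u(t)\dd x$. So it suffices to prove
\begin{equation}\label{displacement}
\io|X(4\tau;x)-x|\,u(x,3\tau)\dd x\lessapprox\tau^{\frac c4}.
\end{equation}
With $E$ from Lemma~\ref{lem:self}, let
\[
J(x)\defs\int_{3\tau}^{4\tau}|b-\nabla h|(X(t),t)\,1_{\{X(t)\notin E\}}\dd t.
\]
That lemma gives
\begin{equation}\label{J}
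\io J(x)\,u(x,3\tau)\dd x\lessapprox\tau^c.
\end{equation}

Fix $x$ and put $t_0\defs3\tau$. Given $t_{i-1}$, let $s_i$ be the first time in $[t_{i-1},4\tau]$ at which $X$ lies in a disc of $E$ that has not been chosen yet. Choose such a disc $B_i$, and let $t_i\le4\tau$ be the last time at which $X\in B_i$. We stop when no such $s_i$ exists, which happens after finitely many steps. The intervals $[s_i,t_i]$ do not overlap, and
\[
X(t)\notin E\ \text{ for }t\in S\defs[3\tau,4\tau]\setminus\bigcup_i[s_i,t_i],\qquad\sum_i|X(t_i)-X(s_i)|\le C\tau^c.
\]
By Lemma~\ref{lem:ell}, the total increment of $\ell(X(t),t)$ over $[3\tau,4\tau]$ is at most $CL$. The absolute values of its increments over the intervals $[s_i,t_i]$ sum to at most $C\sqrt{L/\tau}\,\tau^c+CL$. We now integrate
\[
\ddt\ell(X(t),t)=\frac{|\nabla h|^2}h+\ell_t+\nabla\ell\cdot(b-\nabla h)
\]
over $S$ and use Lemma~\ref{lem:ell} again. The result is
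\begin{equation}\label{climb}
\int_S\frac{|\nabla h|^2}h(X(t),t)\dd t\le\frac{CL}{\sqrt\tau}\big(\tau^c+J(x)\big).
\end{equation}

Let $W\defs\tau^{-\frac12-\frac c2}$ and $S'\defs\{t\in S:H(X(t))\le W\}$. Replacing $X$ on each $[s_i,t_i]$ by a segment in $B_i$ produces a continuous curve in $\R^2$ from $x$ to $X(4\tau)$. For $j=1,2$, the interval between $x_j$ and $X_j(4\tau)$ is therefore covered by the projection of $E\cup\{H>W\}$ to the $j$-th axis together with $X_j(S')$. By \eqref{cover}, the first of these sets has length at most $C\tau^{c/2}$. The second has length at most
\[
\int_{S'}|b|\dd t\le J(x)+(C\tau W)^{\frac12}\Big(\int_S\frac{|\nabla h|^2}h\dd t\Big)^{\frac12},
\]
because $h\le CW$ along $X$ on $S'$. With \eqref{climb} we conclude that
\[
|X(4\tau;x)-x|\le C\tau^{\frac c2}+CJ(x)+C\sqrt L\,\tau^{-\frac c4}\big(\tau^c+J(x)\big)^{\frac12}.
\]
Now \eqref{displacement} follows from \eqref{J} and the Cauchy--Schwarz inequality.
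\end{proof}

We turn to the limit functions and begin with the signal. Recall that (ii) is a special case of (iii).

\begin{lemma}\label{lem:v}
Assume (i) or (iii). Then $\|\bar v(t)-e^{t\Delta}v_0\|_1\to0$ as $t\searrow0$.
\end{lemma}
\begin{proof}
We first find measures $0\le w_j\le v_0$ with
\begin{equation}\label{wj}
w_j(\Ob)\to v_0(\Ob)\qquad\text{and}\qquad\int_0^1\|e^{s\Delta}w_j\|_\infty\dd s<\infty\ \text{ for each }j.
\end{equation}
If $v_0\in L^1(\Om)$, take $w_j\defs\min\{v_0,j\}$. Otherwise $n=2$, and we let $w_j$ be the restriction of $v_0$ to the closed set
\[
Z_j\defs\{x\in\Ob:v_0(B_r(x))\le jr^{1/j}\text{ for all }r\in(0,1]\}.
\]
Then $w_j(B_r(y))\le C(j)r^{1/j}$ for all $y$ and $r$, so $\|e^{s\Delta}w_j\|_\infty\le C(j)s^{-1+1/(2j)}$ for $s\le1$. The sets $Z_j$ increase. Let $N\defs\Ob\setminus\bigcup_jZ_j$, $d\in(0,1)$ and $j\ge1/d$. Every $x\in N$ is the center of a disc with $r\le1$ and $r^d<v_0(B_r(x))/j$. By Vitali's lemma, the $d$-dimensional Hausdorff content of $N$ is at most $C/j$, hence zero. So $N$ has dimension zero, $v_0(N)=0$, and \eqref{wj} follows.

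Let $w$ solve $w_t=\Delta w-u_\eps w$, $\partial_\nu w=0$, $w(0)=e^{\eps\Delta}w_j$. By comparison, $0\le w\le v_\eps$ and $w(s)\le\|e^{s\Delta}w_j\|_\infty$. Hence
\[
\io v_\eps(t)\ge\io w(t)\ge w_j(\Ob)-m\int_0^t\|e^{s\Delta}w_j\|_\infty\dd s.
\]
We let $\eps\searrow0$, then $t\searrow0$ and then $j\to\infty$, and obtain $\liminf_{t\searrow0}\io\bar v(t)\ge v_0(\Ob)$. Since $\bar v(t)\le e^{t\Delta}v_0$, this proves the claim.
\end{proof}

Let $u_0=u_0^a+u_0^s$ be the decomposition of $u_0$ into its absolutely continuous and singular parts. For $u_0^a$, a supersolution argument in the spirit of \cite{W15} gives a one-sided bound.

\begin{lemma}\label{lem:ac}
If $v_0\in L^1(\Om)$, then every accumulation point $u_*\in\Mp$ of $\bar u(t)$ as $t\searrow0$ satisfies $u_*\ge u_0^a$.
\end{lemma}
\begin{proof}
Fix $k\ge1$ and a positive $\varphi\in C^1(\Ob)$. Constants in this proof may depend on both. Let $\Phi(u,v)\defs k(1-e^{-u/k})e^{-v/k}$. This function is Lipschitz on $[0,\infty)^2$, increasing in $u$ and nonincreasing in $v$, and $\Phi\le u$. Since $-uv\Phi_v\ge0$,
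\begin{align*}
\ddt\io\Phi\varphi&\ge-\io(\nabla u-u\nabla v)\cdot\nabla(\Phi_u\varphi)-\io\nabla v\cdot\nabla(\Phi_v\varphi)\\
&\ge\io e^{-\frac{u+v}k}\Big(\frac\varphi k|\nabla u|^2-C(1+u)(1+|\nabla v|)|\nabla u|\Big)-C\io e^{-\frac vk}(1+|\nabla v|^2)\\
&\ge-C\io e^{-\frac vk}(1+|\nabla v|^2).
\end{align*}
The second equation gives $\ddt\io e^{-v/k}+k^{-2}\io e^{-v/k}|\nabla v|^2\le m$. Consequently
\[
\io u_\eps(t)\varphi\ge\io\Phi(e^{\eps\Delta}u_0^a,v_{0,\eps})\varphi-Ct-C\|v_\eps(t)-v_{0,\eps}\|_1.
\]
The proof of Lemma~\ref{lem:v} shows that $\bar v(t)\to v_0$ in $L^1(\Om)$ for every $v_0\in L^1(\Om)$. Letting $\eps\searrow0$ and then $t\searrow0$, we thus get $\int_{\Ob}\varphi\dd u_*\ge\io\Phi(u_0^a,v_0)\varphi$. Finally, let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:u}
Assume (i) or (iii). Then $\bar u(t)\to u_0$ in $\Mp$ as $t\searrow0$.
\end{lemma}
\begin{proof}
In case (i) we replace $F$ by the empty set. Let $\mathcal A$ be the algebra of all $\varphi\in C^2(\Ob)$ with $\partial_\nu\varphi=0$ whose gradient vanishes in a neighborhood of $F$. For each $\varphi\in\mathcal A$ there is $\gamma>0$ such that
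\[
\Big|\io\big(u_\eps(4\tau)-u_\eps(3\tau)\big)\varphi\Big|\le C(\varphi)\tau^\gamma\qquad\text{for all }\tau\in(0,\tau_0),\ \eps\in(0,1).
\]
In case (i) this is Lemma~\ref{lem:plane}. In case (iii) it follows from $\ddt\io u\varphi=\io u\Delta\varphi+\io u\nabla v\cdot\nabla\varphi$ and Lemma~\ref{lem:Lp}, applied to the support of $\nabla\varphi$. We sum over $\tau=\frac t4(\frac34)^k$, $k\ge0$, and let $\eps\searrow0$. This yields
\[
\Big|\io\bar u(t)\varphi-\int_{\Ob}\varphi\dd u_0\Big|\le C(\varphi)t^\gamma\qquad\text{for }t\in(0,4\tau_0).
\]
Let $u_*$ be an accumulation point of $\bar u(t)$ as $t\searrow0$. It has mass $m$ and agrees with $u_0$ on $\mathcal A$. By compactness it suffices to show that $u_*=u_0$. If $F=\emptyset$, this holds because $\mathcal A$ contains $e^{s\Delta}g$ for all $g\in C^0(\Ob)$ and $s>0$, and is therefore dense in $C^0(\Ob)$.

In the remaining case, let $Z\subseteq\Ob\setminus F^*$ be compact and let $O\supseteq Z$ be relatively open in $\Ob$. Any $x\in Z$ and $y\in\Ob\setminus O$ lie in different components of the compact set $F\cup\{x,y\}$. This set therefore splits into disjoint compact sets $F_1\ni x$ and $F_0\ni y$. Take $g\in C^0(\Ob)$ with $g=i$ on $F_i$, and a smooth $\vartheta\colon\R\to[0,1]$ which is $0$ below $\frac13$ and $1$ above $\frac23$. For small $s$, the function $\vartheta(e^{s\Delta}g)$ belongs to $\mathcal A$, equals $1$ near $x$ and vanishes near $y$.

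By compactness, a finite product $\varphi_x$ of such functions equals $1$ near $x$ and vanishes outside $O$. For suitable finitely many $x_i\in Z$, the function $\varphi\defs1-\prod_i(1-\varphi_{x_i})\in\mathcal A$ then satisfies $1_Z\le\varphi\le1_O$. Hence $u_*(O)\ge u_0(Z)$, and so $u_*(Z)\ge u_0^s(Z)$. Since $F^*$ is $u_0^s$-null, inner regularity gives $u_*\ge u_0^s$. By Lemma~\ref{lem:ac} also $u_*\ge u_0^a$. As $u_0^a$ and $u_0^s$ are mutually singular, $u_*\ge u_0$. Both measures have mass $m$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The pair $(\bar u,\bar v)$ from Lemma~\ref{lem:limit} is a classical solution with the stated boundedness property. Lemmas~\ref{lem:v} and~\ref{lem:u} give \eqref{attain}. Since $e^{t\Delta}v_0\to v_0$ in $\Mp$, the same is true for $\bar v(t)$. If $v_0\in L^q(\Om)$ with $q\in[1,\infty)$, then $\bar v(t)\to v_0$ in $L^1(\Om)$, and $0\le\bar v(t)\le e^{t\Delta}v_0$, where the right-hand side converges in $L^q(\Om)$. Vitali's convergence theorem shows that $\bar v(t)\to v_0$ in $L^q(\Om)$.
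\end{proof}

\end{document}
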